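# Maximal tori over Artinian rings and Cartan subgroups: a short proof of Stasinski's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathbf G$ be a reductive group scheme over an Artinian local ring $A$ with algebraically closed residue field. Stasinski proved that $\mathbf T\mapsto\mathbf T(A)$ is a bijection from the maximal tori of $\mathbf G$ to the Cartan subgroups of the algebraic group $\mathbf G(A)$. We deduce the whole theorem from one elementary lemma: $\mathbf T$ is the scheme-theoretic centraliser of any set of its $A$-points whose reduction is dense. The proof uses no structure theory of group schemes over $A$.

## 1. The theorem

Let $A$ be an Artinian local ring with maximal ideal $\mathfrak m$ and algebraically closed residue field $k$. There is no restriction on the characteristic, and $A$ need not contain a field. For a smooth affine group scheme $\mathbf H$ over $A$, write $\mathbf H_k$ for its special fibre, and put
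$$H=\mathbf H(A),\qquad \bar H=\mathbf H(k).$$
The Greenberg functor $\mathcal F$ makes $H=(\mathcal F\mathbf H)(k)$ a linear algebraic group over $k$.

A smooth affine $A$-group scheme $\mathbf G$ is *reductive* if $\bar G$ is connected and reductive. A *maximal torus* of $\mathbf G$ is a closed subtorus $\mathbf T$ such that $\bar T$ is a maximal torus of $\bar G$ [SGA3, XII 1.3]. The only properties of $A$-tori that we use are smoothness and commutativity. A *Cartan subgroup* of a linear algebraic group is the centraliser of a maximal torus.

**Theorem** (Stasinski [St, Theorem 4.5]). *Let $\mathbf G$ be a reductive group scheme over $A$, and let $\mathbf T$ be a maximal torus of $\mathbf G$. Then $T$ is a Cartan subgroup of $G$, and the map $\mathbf T\mapsto T$ is a bijection between the set of maximal tori of $\mathbf G$ and the set of Cartan subgroups of $G$.*

### Previous work

The theorem generalises part of a result of Hill for general linear groups [Hi, Proposition 2.2]. The only proof in full generality that I know of is Stasinski's. It applies the criterion that a closed connected nilpotent subgroup $C$ with $N_G(C)^\circ=C$ is a Cartan subgroup [Bo, 12.6]. It also needs:

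1. a Nullstellensatz for smooth closed subschemes over $A$ [St, Proposition 3.2];
2. compatibility of $\mathcal F$ with transporters and normalisers [St, Proposition 3.3, Corollary 3.4];
3. the results of SGA3 that $N_{\mathbf G}(\mathbf T)$ is representable and smooth, with identity component $\mathbf T$ [St, Lemma 3.5];
4. compatibility of $\mathcal F$ with identity components, deduced from Greenberg's structure theorem [St, Lemmas 4.1, 4.2].

There are related results in other settings. Conrad, Gabber and Prasad prove an analogue for Weil restriction from a finite *reduced* algebra over a field [CGP, A.5.15]. Over truncated discrete valuation rings, Chen and Stasinski compute connected centralisers of semisimple elements using root subgroups and the Iwahori decomposition [CS, Remark 3.11].

### What is new

The contribution is a proof that uses neither the normaliser criterion nor any of 1–4. It also needs no splitting of $\mathbf T$, Teichmüller lifts, root subgroups over $A$, or information about the kernel of $G\to\bar G$. It gives the inverse bijection explicitly.

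We check the definition of a Cartan subgroup directly. The remark following [St, Theorem 4.5] sets this approach aside, because a maximal torus $S$ of $T$ is in general not the Greenberg transform of an $A$-torus. However, $S$ is a set of $A$-points of $\mathbf G$, and any such set has a centraliser over $A$. We show that this centraliser is $\mathbf T$. The same lemma gives injectivity.

The technique of the lemma, comparison on the special fibre followed by Nakayama's argument, is standard. Nakayama's lemma also appears in [St, Proposition 3.2]. Similar centraliser statements are known over general bases: see [SGA3, XIX 2.8] for maximal tori and [Co, Theorem 3.11] for strongly regular sections. We do not use them.

## 2. Standard facts

We quote three facts. The first is the basic construction of the algebraic group $H$. The other two are textbook results over the field $k$.

**(F1)** [Gr1, Gr2] If $\mathbf H$ is a smooth affine $A$-group scheme, then $H$ is a linear algebraic group, smooth closed subgroup schemes of $\mathbf H$ give closed subgroups of $H$, and reduction $H\to\bar H$ is a homomorphism of algebraic groups.

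The reduction map is surjective, since $\mathbf H$ is smooth and $\mathfrak m$ is nilpotent.

**(F2)** [Bo, 11.3, 11.14] The maximal tori of a linear algebraic group over $k$ are conjugate. A surjective homomorphism of linear algebraic groups maps each maximal torus onto a maximal torus.

Connectedness is not needed in (F2), as one can pass to identity components.

**(F3)** [Hu, §26.2] If $\bar T$ is a maximal torus of a connected reductive group $\bar G$ over $k$, then
$$Z_{\bar G}(\bar T)=\bar T\qquad\text{and}\qquad(\operatorname{Lie}\bar G)^{\bar T}=\operatorname{Lie}\bar T.$$

## 3. The proof

Let $B=A[\mathbf G]$ be the coordinate ring of $\mathbf G$. For $s\in G=\mathbf G(A)$, let $c_s$ be the automorphism of $\mathbf G$ given by conjugation by $s$. For any subset $\Sigma\subseteq G$ and any $A$-algebra $R$, put
$$\mathbf Z(\Sigma)(R)=\{g\in\mathbf G(R): c_s(g)=g\text{ for all }s\in\Sigma\}.$$
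This is a closed subgroup scheme of $\mathbf G$, cut out by the elements $c_s^*f-f$ with $s\in\Sigma$ and $f\in B$. Its group of $A$-points is the ordinary centraliser $Z_G(\Sigma)$.

**Lemma.** *Let $\mathbf T$ be a maximal torus of $\mathbf G$, and let $\Sigma\subseteq T$ be a subset whose image $\bar\Sigma$ is Zariski dense in $\bar T$. Then $\mathbf Z(\Sigma)=\mathbf T$.*

*Proof.* Write $\mathbf Z=\mathbf Z(\Sigma)$. Since $\mathbf T$ is commutative, $\mathbf T\subseteq\mathbf Z$.

We first compare special fibres. Taking $R=k$ and $R=k[\varepsilon]/(\varepsilon^2)$ shows that $\mathbf Z(k)$ and $\operatorname{Lie}\mathbf Z_k$ are the sets of fixed points of $\bar\Sigma$ in $\bar G$ and in $\operatorname{Lie}\bar G$. Stabilisers are closed, so these are the fixed points of $\bar T$. By (F3),
$$\mathbf Z(k)=\bar T,\qquad \operatorname{Lie}\mathbf Z_k=\operatorname{Lie}\bar T.$$
Hence $\dim\operatorname{Lie}\mathbf Z_k=\dim\mathbf Z_k$. So $\mathbf Z_k$ is smooth at the identity, and by translation it is smooth everywhere. Thus $\mathbf Z_k$ and $\mathbf T_k$ are reduced closed subschemes of $\mathbf G_k$ with the same $k$-points, and they are equal.

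Now let $J\subseteq I\subseteq B$ be the ideals of $\mathbf Z$ and $\mathbf T$ respectively. We have just shown that they have the same image in $B/\mathfrak mB$. Since $\mathbf T$ is smooth, $B/I$ is flat over $A$, so the map $I/\mathfrak mI\to B/\mathfrak mB$ is injective. Therefore $I=J+\mathfrak mI$. Iterating gives $I=J+\mathfrak m^rI$ for every $r$. As $\mathfrak m$ is nilpotent, $I=J$. ∎

**Proof of the theorem.**

*$T$ is a Cartan subgroup.* Let $S$ be a maximal torus of the algebraic group $T$. The homomorphism $T\to\bar T$ is surjective, so by (F2) it maps $S$ onto $\bar T$. The lemma gives $\mathbf Z(S)=\mathbf T$. Taking $A$-points, we get
$$Z_G(S)=T.$$
A torus of $G$ containing $S$ centralises $S$, so it lies in $T$, and hence equals $S$. Thus $S$ is a maximal torus of $G$, and its centraliser $T$ is a Cartan subgroup.

*Injectivity.* The lemma with $\Sigma=T$ gives $\mathbf T=\mathbf Z(T)$. So $T$ determines $\mathbf T$.

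*Surjectivity.* By (F2), every Cartan subgroup of $G$ has the form $Z_G(gSg^{-1})=gTg^{-1}$ with $g\in G=\mathbf G(A)$. This is the group of $A$-points of the maximal torus $c_g(\mathbf T)$ of $\mathbf G$. ∎

The proof shows that the inverse bijection is $C\mapsto\mathbf Z(C)$.

## 4. Remarks on the hypotheses

**4.1. The fibrewise definition of a maximal torus.** In [St, §3], a maximal torus is also described as a smooth subgroup scheme $\mathbf T\subseteq\mathbf G$ whose special fibre is a maximal torus. It is standard that this agrees with the definition in §1, but commutativity is not visibly part of it. The following variant proves the theorem for this definition without quoting the equivalence.

Such a $\mathbf T$ is closed in $\mathbf G$, because its underlying space is that of $\mathbf T_k$. Let $S$ be a maximal torus of $T$, and let $\Sigma$ be the set of elements of $S$ whose order is finite and invertible in $k$. Then $\Sigma$ is dense in $S$, and $S$ maps onto $\bar T$ by (F2). So $\bar\Sigma$ is dense in $\bar T$.

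Let $s\in\Sigma$ have order $n$, and write the $A$-linear automorphism $c_s^*$ of $A[\mathbf T]$ as $1+\nu$. Since $\mathbf T_k$ is commutative, $\nu$ has image in $\mathfrak mA[\mathbf T]$, so $\nu$ is nilpotent. We have
$$0=(1+\nu)^n-1=\nu\cdot\Bigl(n+\sum_{i=2}^n\tbinom ni\nu^{i-1}\Bigr).$$
The second factor is invertible because $n\in A^\times$. Hence $\nu=0$, and so $\mathbf T\subseteq\mathbf Z(\Sigma)$.

This inclusion was the only use of commutativity in the lemma, so $\mathbf T=\mathbf Z(\Sigma)$. As $\Sigma$ was constructed from $T$ alone, $T$ determines $\mathbf T$. By density, $Z_G(S)=Z_G(\Sigma)=T$. Maximality of $S$ in $G$ and surjectivity follow exactly as in §3.

**4.2. Existence of a maximal torus.** As in [St], the theorem starts from a given maximal torus of $\mathbf G$. One always exists, because maximal tori exist étale locally [Con, §3.2] and $A$ is strictly henselian.

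**4.3. Reductivity.** Reductivity enters only through the two equalities in (F3). The same proof therefore applies to any smooth affine $\mathbf G$ that has a maximal torus and whose special fibre is connected and satisfies those equalities. Examples are the Borel and parabolic subgroup schemes of a reductive group scheme.
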